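# Involutivity of the homogeneous Fourier transform

Claude

*Autonomous unpublished manuscript*

In [1], Laumon defined a Fourier transform for homogeneous $\ell$-adic complexes on a vector bundle, in any characteristic, and proved that it is involutive. His proof computes the kernel of the square of the transform. It rests on a multiplicativity formula, obtained through two compactifications, for a complex $\Psi$ that replaces the Artin–Schreier sheaf. Khan's generalization [2] and Wang's monodromic variant [3] also go through the kernel of the square.

This note gives a proof which uses only that $\Psi$ has integral zero along the affine line. That property forces the operation $K\mapsto K\boxtimes\Psi$ to carry Laumon's transform to pull-push along the hypersurface $s+t=\langle w,v\rangle$, and this pull-push is inverted by linear algebra. The whole proof consists of Lemma 1.4, Theorem 2.2 and Lemma 3.2. Duality, $t$-exactness and the comparison with the Fourier–Deligne transform are deduced afterwards. No result of [1] is assumed.

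The device of an extra variable is borrowed from Tamarkin [4] and from the theory of exponential sheaves (see Virk [5]). Precise attributions are given in 5.3.

## 1. The homogeneous Fourier transform and its kernel

**1.1.** As in [1], the base $S$ is a scheme of finite type over a regular ring $R$ of dimension $\le1$, and $\ell$ is a prime invertible on $S$. Stacks are algebraic and of finite type over $S$. Products, $\mathbb A^1$ and $\mathbb G_m$ are taken over $S$.

Fix a vector bundle $V$ of rank $r$ on $S$, with dual $V^\vee$. With $\mathbb G_m$ acting by scalars, put
$$\mathcal V=[V/\mathbb G_m],\qquad \mathcal V^\vee=[V^\vee/\mathbb G_m],\qquad \mathcal A=[\mathbb A^1/\mathbb G_m],\qquad \mathcal B=[S/\mathbb G_m].$$
The pairing $\langle w,v\rangle$ descends to a morphism $\mu:\mathcal V^\vee\times\mathcal V\to\mathcal A$.

**1.2.** We write $D(\mathcal X)=D^{\rm b}_{\rm c}(\mathcal X,\overline{\mathbb Q}_\ell)$ and use the six operations as in [1, 1.2] (see also [6], [7]). For representable $f$, the functors $f_!$ and $f_*$ preserve boundedness. In general $f_!$ takes values in $D^-_{\rm c}$.

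Sections 1 to 3 use only adjunction, the localization triangles, proper base change, the projection formula, and the following standard fact.

**(V)** *If $f$ is the projection of a vector bundle of rank $n$, then $f^!\cong f^*[2n](n)$ and the counit $f_!f^!\to\mathrm{id}$ is invertible. Thus $f_!f^*K\cong K[-2n](-n)$.*

**1.3.** For any stack $\mathcal X$, consider
$$\mathcal X\xrightarrow{\ \beta\ }\mathcal X\times\mathcal A\xrightarrow{\ h\ }\mathcal X\times\mathcal B\xrightarrow{\ \varepsilon\ }\mathcal X .$$
Here $\beta$ is the open immersion given by $\mathbb G_m\subset\mathbb A^1$, the morphism $h$ is the line bundle given by $\mathbb A^1\to S$, and $\varepsilon$ is the projection. The zero section $\alpha$ of $h$ is the closed complement of $\beta$. We have
$$h\alpha=\mathrm{id},\qquad \varepsilon h\beta=\mathrm{id}.$$
Taking $\mathcal X=S$, put $\Psi=\beta_*\overline{\mathbb Q}_\ell\in D(\mathcal A)$.

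Say that $M\in D(\mathcal X\times\mathcal A)$ has *integral zero* if $h_!M=0$. By proper base change, this means that $R\Gamma_{\rm c}(\mathbb A^1_x,M_x)=0$ for every geometric point $x$ of $\mathcal X$, where $M_x$ is the inverse image of $M$ on the affine line over $x$.

On a finite field $k$, a $k^\times$-invariant function with sum zero is determined by its value at $1$. The next lemma is the same statement for complexes.

**Lemma 1.4.** — (i) *For $K\in D(\mathcal X)$, the complex $K\boxtimes\Psi$ has integral zero and is canonically isomorphic to $\beta_*K$.*

(ii) *If $M\in D(\mathcal X\times\mathcal A)$ has integral zero, then $M\cong(\beta^*M)\boxtimes\Psi$, functorially in $M$.*

*Proof.* For $L\in D(\mathcal X\times\mathcal B)$, apply $h_!$ to the triangle
$$\alpha_!\alpha^!h^!L\to h^!L\to\beta_*\beta^*h^!L\to .$$
Since $h\alpha=\mathrm{id}$, the first arrow becomes a section of the counit $h_!h^!L\to L$, which is invertible by (V). Hence $h_!\beta_*\beta^*h^!L=0$. For $L=\varepsilon^*K[-2](-1)$ we have $\beta^*h^!L=K$, so
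$$h_!\beta_*K=0\qquad\text{for all }K\in D(\mathcal X).$$

Now let $M$ have integral zero. The cone of the unit $M\to\beta_*\beta^*M$ has the form $\alpha_!C$. It has integral zero because the other two terms do. Thus $C=h_!\alpha_!C=0$, and the unit is invertible.

Finally, $h_!(K\boxtimes\Psi)=K\boxtimes h_!\Psi=0$. The preceding paragraph therefore applies to $K\boxtimes\Psi$ and gives (i). For general $M$ it then gives $M\cong\beta_*\beta^*M\cong(\beta^*M)\boxtimes\Psi$. $\square$

**Definition 1.5** (Laumon). — *Let $\mathrm{pr}^\vee$ and $\mathrm{pr}$ be the projections of $\mathcal V^\vee\times\mathcal V$. The homogeneous Fourier transform of $K\in D(\mathcal V)$ is*
$$\mathrm{Four}_{\mathcal V}(K)=\mathrm{pr}^\vee_!(\mathrm{pr}^*K\otimes\mu^*\Psi)[r-1].$$

As $\mathrm{pr}^\vee$ is not representable, this complex is for the moment only known to be bounded above.

## 2. Relation between the homogeneous Fourier and affine Radon transforms

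**2.1.** Let the torus $T=\{(a,b,c)\in\mathbb G_m^3\mid ab=c\}$ act on $V$ through $a$, on $V^\vee$ through $b$, and on $\mathbb A^1$ through $c$. Any two of these three characters identify $T$ with $\mathbb G_m^2$. Consequently
$$[(V\times\mathbb A^1)/T]=\mathcal V\times\mathcal A,\qquad[(V^\vee\times\mathbb A^1)/T]=\mathcal V^\vee\times\mathcal A,\qquad[(V^\vee\times V)/T]=\mathcal V^\vee\times\mathcal V.$$
The hypersurface
$$Z=\{(v,s,w,t)\in V\times\mathbb A^1\times V^\vee\times\mathbb A^1\mid s+t=\langle w,v\rangle\}$$
is stable under $T$. Its projections to $(v,s)$ and to $(w,t)$ induce
$$\mathcal V\times\mathcal A\xleftarrow{\ q\ }\mathcal Z=[Z/T]\xrightarrow{\ q^\vee\ }\mathcal V^\vee\times\mathcal A .$$
Both are vector bundles of rank $r$, with fibre coordinate $w$ for $q$ and $v$ for $q^\vee$. Define the *affine Radon transform* by
$$\mathrm{Rad}_{\mathcal V}=q^\vee_!q^*[r]:D(\mathcal V\times\mathcal A)\to D(\mathcal V^\vee\times\mathcal A).$$
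The equation of $Z$ is symmetric, so $\mathrm{Rad}_{\mathcal V^\vee}=q_!(q^\vee)^*[r]$.

**Theorem 2.2.** — *For $K\in D(\mathcal V)$, the complex $\mathrm{Four}_{\mathcal V}(K)$ is bounded, and there is a canonical isomorphism, functorial in $K$,*
$$\mathrm{Rad}_{\mathcal V}(K\boxtimes\Psi)\cong\mathrm{Four}_{\mathcal V}(K)\boxtimes\Psi .$$

*Proof.* Put $N=\mathrm{Rad}_{\mathcal V}(K\boxtimes\Psi)$. Let $w$ be a geometric point of $V^\vee$, with image $x$ in $S$. The coordinates $(v,s)$ identify the fibre of $Z\to V^\vee$ at $w$ with $V_x\times\mathbb A^1_x$. The stalk of $h_!N$ at $w$ is therefore
$$R\Gamma_{\rm c}(V_x\times\mathbb A^1_x,K\boxtimes\Psi)[r].$$
Integrating first in $s$, we see from 1.4(i) that it vanishes. So $N$ has integral zero, and $N\cong(\beta^*N)\boxtimes\Psi$ by 1.4(ii).

It remains to identify the bounded complex $\beta^*N$. Apply $\varepsilon_!h_!$ to the triangle
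$$\beta_!\beta^*N\to N\to\alpha_!\alpha^*N\to .$$
The middle term becomes zero, so the boundary map is an isomorphism
$$\varepsilon_!\alpha^*N\xrightarrow{\ \sim\ }\beta^*N[1].$$
The locus $t=0$ in $Z$ is the graph $s=\langle w,v\rangle$ of the pairing. Its quotient by $T$ is $\mathcal V^\vee\times\mathcal V$, and on this quotient $q$ restricts to $(\mathrm{pr},\mu)$ and $\varepsilon hq^\vee$ restricts to $\mathrm{pr}^\vee$. Proper base change for $q^\vee$ now gives
$$\varepsilon_!\alpha^*N\cong\mathrm{pr}^\vee_!(\mathrm{pr}^*K\otimes\mu^*\Psi)[r]=\mathrm{Four}_{\mathcal V}(K)[1].$$
Hence $\beta^*N\cong\mathrm{Four}_{\mathcal V}(K)$. $\square$

## 3. Involutivity

**Theorem 3.1** (Laumon [1, 3.1]). — *There is a canonical isomorphism, functorial in $K\in D(\mathcal V)$,*
$$\mathrm{Four}_{\mathcal V^\vee}(\mathrm{Four}_{\mathcal V}(K))\cong K(-r).$$

We first prove the corresponding statement for the Radon transform.

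**Lemma 3.2.** — *If $M\in D(\mathcal V\times\mathcal A)$ has integral zero, there is a canonical isomorphism $\mathrm{Rad}_{\mathcal V^\vee}(\mathrm{Rad}_{\mathcal V}(M))\cong M(-r)$, functorial in $M$.*

*Proof.* The scheme $Y=Z\times_{V^\vee\times\mathbb A^1}Z$ parametrizes pairs of points $(v,s,w,t)$ and $(v',s',w,t)$ of $Z$. It has free coordinates $(v,s,v',w)$, in terms of which
$$s'=s+\langle w,v'-v\rangle .$$
Let $g,g':[Y/T]\to\mathcal V\times\mathcal A$ be given by $(v,s)$ and $(v',s')$. By proper base change,
$$\mathrm{Rad}_{\mathcal V^\vee}(\mathrm{Rad}_{\mathcal V}(M))\cong g_!g'^*M[2r].$$

The open part $v'\ne v$ contributes zero to $g_!g'^*M$. To see this, integrate first in $w$. Fix a geometric point $(v,s,v')$ with $v'\neq v$ and with image $x$ in $S$. Then $s'$ is a nonconstant affine function of $w\in V^\vee_x$, so it is the first coordinate of an isomorphism $V^\vee_x\cong\mathbb A^1_x\times\mathbb A^{r-1}_x$. By (V),
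$$R\Gamma_{\rm c}(V^\vee_x,g'^*M)\cong R\Gamma_{\rm c}(\mathbb A^1_x,M_{v'})[2-2r](1-r)=0 .$$

The closed part $v'=v$ is the diagonal copy of $\mathcal Z$, on which $g=g'=q$. Restriction to it is thus an isomorphism
$$g_!g'^*M[2r]\xrightarrow{\ \sim\ }q_!q^*M[2r],$$
and the target is $M(-r)$ by (V). $\square$

*Proof of Theorem 3.1.* Theorem 2.2, applied to $V^\vee$ and to $V$, and then Lemma 3.2 give
$$\mathrm{Four}_{\mathcal V^\vee}(\mathrm{Four}_{\mathcal V}(K))\boxtimes\Psi\ \cong\ \mathrm{Rad}_{\mathcal V^\vee}(\mathrm{Rad}_{\mathcal V}(K\boxtimes\Psi))\ \cong\ K(-r)\boxtimes\Psi .$$
Apply $\beta^*$. $\square$

Exchanging $V$ and $V^\vee$, we find that $\mathrm{Four}_{\mathcal V}:D(\mathcal V)\to D(\mathcal V^\vee)$ is an equivalence with quasi-inverse $\mathrm{Four}_{\mathcal V^\vee}(r)$.

## 4. Duality and $t$-exactness

Write $\omega$ for the dualizing complex and $\mathbb D=\mathcal Hom(-,\omega)$ for Verdier duality.

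**Theorem 4.1** (Laumon [1, 4.1]). — *For $K\in D(\mathcal V)$ there is a canonical functorial isomorphism $\mathrm{Four}_{\mathcal V}(\mathbb DK)\cong\mathbb D(\mathrm{Four}_{\mathcal V}(K))(-r)$.*

*Proof.* This is Verdier's adjunction argument, also used in [1]. For $L\in D(\mathcal V^\vee)$, the projection formula and adjunction give
$$\mathrm{Hom}(L,\mathbb D\,\mathrm{Four}_{\mathcal V}(K))\cong\mathrm{Hom}\big((\mathrm{pr}^\vee)^*L\otimes\mathrm{pr}^*K\otimes\mu^*\Psi[r-1],\ \omega_{\mathcal V^\vee\times\mathcal V}\big).$$
The right side is symmetric in $K$ and $L$, so it is also
$$\mathrm{Hom}(K,\mathbb D\,\mathrm{Four}_{\mathcal V^\vee}(L))\cong\mathrm{Hom}(\mathrm{Four}_{\mathcal V^\vee}(L),\mathbb DK)\cong\mathrm{Hom}(L,\mathrm{Four}_{\mathcal V}(\mathbb DK)(r)).$$
The last step is Theorem 3.1. Yoneda's lemma concludes. $\square$

For the perverse $t$-structure we use, as in [1], the dimension function $\delta(x)=\dim(R/\mathfrak p)+\mathrm{tr.deg}(\kappa(x)/\kappa(\mathfrak p))$, where $\mathfrak p$ is the image of $x$ in $\mathrm{Spec}(R)$. Thus a complex lies in ${}^{\rm p}D^{\le0}$ if and only if, for every $\mathfrak p$, its restriction to the geometric fibre over $\mathfrak p$ lies in ${}^{\rm p}D^{\le-\dim(R/\mathfrak p)}$.

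**Theorem 4.2** (Laumon [1, 4.2]). — *The equivalence $\mathrm{Four}_{\mathcal V}$ respects the perverse $t$-structures.*

*Proof.* Suppose first that $R$ is an algebraically closed field. By 1.4(i) and 2.2,
$$\mathrm{Four}_{\mathcal V}\cong\beta^*\circ q^\vee_!\circ q^*[r]\circ\beta_* .$$
Each factor is left $t$-exact, as one checks on smooth atlases. Indeed, $\beta$ is an open immersion [8, 1.4.16], the morphism $q$ is smooth of relative dimension $r$ [8, 4.2.4], and $q^\vee$ is affine (Artin's theorem, [8, 4.1.2]). The same holds for $\mathrm{Four}_{\mathcal V^\vee}(r)$, so its left adjoint $\mathrm{Four}_{\mathcal V}$ is right $t$-exact.

Now let $R$ be arbitrary. By 1.4(ii), the formation of $\Psi$ commutes with passage to the geometric fibres over $\mathrm{Spec}(R)$. By proper base change, so does that of $\mathrm{Four}_{\mathcal V}(K)\cong\beta^*\mathrm{Rad}_{\mathcal V}(K\boxtimes\Psi)$. The first case therefore shows that $\mathrm{Four}_{\mathcal V}$ and $\mathrm{Four}_{\mathcal V^\vee}(r)$ are right $t$-exact. As the former is right adjoint to the latter, it is also left $t$-exact. $\square$

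## 5. Complements

**5.1.** Lemma 1.4 also yields the comparison with the Fourier–Deligne transform. Let $S$ have characteristic $p>0$, and let $\mathcal L_\psi$ be the Artin–Schreier sheaf of a nontrivial character $\psi$ of $\mathbb F_p$. Denote by $\mathrm{Four}_{V,\psi}:D(V)\to D(V^\vee)$ the integral transform, with proper supports, whose kernel is $\langle\,,\rangle^*\mathcal L_\psi[r]$. Let $\rho:V\to\mathcal V$ and $\rho^\vee:V^\vee\to\mathcal V^\vee$ be the quotient maps.

**Proposition 5.2** (Laumon [1, 2.2]). — *There is a canonical isomorphism $(\rho^\vee)^*\circ\mathrm{Four}_{\mathcal V}\cong\mathrm{Four}_{V,\psi}\circ\rho^*$.*

*Proof.* Let $f:\mathbb A^1\to\mathcal A$ be the quotient map. The direct image with proper supports of $\mathcal L_\psi$ along $\mathbb A^1\to S$ is zero. Since $hf$ factors through $S$, the complex $f_!\mathcal L_\psi$ has integral zero. The same vanishing and the localization triangle for $\mathbb G_m\subset\mathbb A^1$ give $\beta^*f_!\mathcal L_\psi\cong\overline{\mathbb Q}_\ell[-1]$. Hence $\Psi\cong f_!\mathcal L_\psi[1]$ by 1.4(ii).

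The base change of $f$ along $V^\vee\times\mathcal V\to\mathcal A$ is $\mathrm{id}\times\rho:V^\vee\times V\to V^\vee\times\mathcal V$, whose source maps to $\mathbb A^1$ by the pairing. Substitute $f_!\mathcal L_\psi[1]$ for $\Psi$ in Definition 1.5. Proper base change and the projection formula then give the result. $\square$

**5.3.** Lemma 1.4 is the rank one case of the classical contraction lemma (cf. [1, 5.5], [2, Appendix A]), which Wang uses in the same way to recognize direct images from $\mathbb G_m$ [3, §3]. It is also the simplest instance of the Kirillov model of Gaitsgory and Lysenko ([9, Appendix A]; see also [10]). Lemma 3.2 is an equivariant form of Fourier inversion for exponential sheaves [5, Theorem 5.3], with the same stratification as in the orthogonality relation proved there. Its real analogue is due to Tamarkin [4].

The step added here is Theorem 2.2, together with its use to prove involutivity. The boundary map in its proof is that of [1, 1.4(ii)], taken with parameters. For real vector spaces, a parallel comparison between Tamarkin's transform and the Fourier–Sato transform appears in [11] and [12, §5.3].

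**5.4.** The following parts of the proof in [1] are no longer needed:

- the formula $\Psi\cong f_!j_*\overline{\mathbb Q}_\ell[1]$, for $j:\mathbb A^1-\{1\}\hookrightarrow\mathbb A^1$, and its proof by a partial compactification [1, 3.2];
- the multiplicativity formula for $\Psi\boxtimes\Psi$, proved on two charts and extended across the origin by a second compactification [1, 3.4];
- the identification of the kernel of the square with the direct image along the diagonal of the stack $\mathcal V$;
- the separate proof of boundedness by dévissage [1, 1.6–1.9].

In [2], the kernel of the square is treated in §3, and Laumon's computations are adapted in Appendix B. In [3], the kernel of the square is computed off the origin and then extended by a truncated direct image, and the link with Definition 1.5 goes through [1, 3.2]. These two papers also treat derived bundles and monodromic complexes respectively, which are outside the scope of this note.
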